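# The optimal delay in Byzantine sequential change detection, up to a vanishing term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change affects an unknown subset of $K$ sensors, and an adversary controls up to $M$ other sensors. The optimal Lorden delay at mean time to false alarm $\gamma$ was known up to a factor $1+o(1)$, for identical sensors. We determine it up to an additive $o(1)$. More generally, for heterogeneous sensors and fully adaptive adversaries, we characterize the constant terms that can be achieved simultaneously for all affected subsets. We also show that Low-Sum-CUSUM and the voting rule, the known first-order optimal procedures, exceed the optimum by at least a constant multiple of $\sqrt{\log\gamma}$.

## 1. Problem and results

### 1.1 Model

Sensor $k\in[K]$ has pre-change density $f_k$ and post-change density $g_k\ll f_k$. At time $t\ge1$ it reports $X_t^k$. Let $\mathcal F_t$ be generated by all reports up to time $t$. Put
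$$L_t^k=\frac{g_k}{f_k}(X_t^k),\qquad L_t^A=\prod_{k\in A}L_t^k,$$
with $L_t^k=0$ where $f_k=0$.

For $D\subseteq[K]$, let $P^D$ be the law under which all reports are independent, with density $g_k$ for $k\in D$ and $f_k$ otherwise. Write $P_f=P^\emptyset$ and $P_g=P^{[K]}$. We assume throughout that
$$0<\operatorname{Var}_g(\log L_1^k)<\infty\quad\text{for every }k.$$
Set $I_k=E_g\log L_1^k>0$ and $I_A=\sum_{k\in A}I_k$. Statements with $o(1)$ precision also use the usual renewal condition:

**(N)** For every nonempty $A$, the $P_g$-law of $\log L_1^A$ is non-arithmetic.

This holds, for example, for Gaussian mean shifts.

A *scenario* has a corrupt set $C$ with $|C|\le M$, an affected set $B$ disjoint from $C$, and a change time $\nu\in\{0,1,\dots,\infty\}$. Its law is arbitrary subject to one requirement. Given $\mathcal F_{t-1}$, the honest reports $(X_t^k)_{k\notin C}$ are independent, with density $g_k$ if $k\in B$ and $t>\nu$, and $f_k$ otherwise. Thus the adversary may randomize, may know $\nu$ and $B$, and may see the current honest reports before sending its own.

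A *rule* is an $(\mathcal F_t)$-stopping time $T\ge1$. Following [1, 2], define
$$\mathcal A(T)=\inf E[T],\qquad J_B(T)=\sup\ \operatorname{ess\,sup}E[(T-\nu)^+\mid\mathcal F_\nu].$$
The infimum is over all scenarios with $\nu=\infty$, called *null scenarios*. The supremum is over all scenarios with affected set $B$ and $\nu<\infty$.

Our lower bounds use only corrupt reports that are independent of the honest ones. These are mixtures of deterministic sequences, so by Fubini's theorem the bounds also hold for the deterministic adversaries of [1].

Fix a nonempty family $\mathcal P$ of possible affected sets, each of size greater than $M$. Let
$$\mathcal C=\{C\subset[K]:|C|=M\},\qquad I_B^*=\min_{C\in\mathcal C}I_{B\setminus C}.$$
Call $C$ *critical for $B$* if it attains this minimum. Since every $I_k$ is positive, a critical set is contained in $B$. For identical sensors, $I_B^*=(|B|-M)I$ and every $M$-subset of $B$ is critical.

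### 1.2 Best previous results

Bayraktar and Lai [3] introduced the problem for $M=1$. For identical sensors, Fellouris, Bayraktar and Lai [1] showed that Low-Sum-CUSUM achieves
$$J_B=(1+o(1))\,\frac{\log\gamma}{(|B|-M)I}\tag{1}$$
under the constraint $\mathcal A\ge\gamma$. The voting rule does the same when $|B|$ is known. They conjectured that (1) is optimal.

Huang, Huang and Lin [2] proved this conjecture under a second-moment condition. They treat the case in which all honest sensors are affected, and indicate the extension to general $B$. To my knowledge, (1) is the most precise known description of the optimum for $M\ge1$.

For $M=0$ and unknown $B$, Fellouris and Sokolov [4] proved optimality of multichart CUSUM rules up to an additive $O(1)$. Also for $M=0$, Banerjee and Fellouris [5] found terms of order $\sqrt{\log\gamma}$ in the delays of voting and one-shot rules. For the related problem of one-sided testing, without a change point or an adversary, minimax results with $o(1)$ precision are in [6].

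### 1.3 New results

For a nonempty set $A$, omitted from the notation when it is clear, put
$$Z_n=\sum_{t=1}^n\log L_t^A,\qquad \zeta_n=\sup_{0\le j<n}(-Z_j),\qquad N(a)=\inf\{n\ge0:Z_n\ge a\}.$$
Define
$$\beta_A=E_g\zeta_\infty,\qquad c_A=E_f\Big(1-\sup_{n\ge1}e^{Z_n}\Big)^+.$$
Under (N), define also
$$\rho_A=\lim_{a\to\infty}E_g[Z_{N(a)}-a],\qquad \delta_A=\lim_{a\to\infty}E_g\,e^{-(Z_{N(a)}-a)},$$
$$\kappa_A=\rho_A-\beta_A+\log(c_A\delta_A).$$

**Theorem 1.** *Assume (N), and let $(x_B)_{B\in\mathcal P}$ be real numbers. The following are equivalent.*

*(a) There are rules $T_\gamma$ with $\mathcal A(T_\gamma)\ge\gamma$ such that, as $\gamma\to\infty$,*
$$J_B(T_\gamma)\le\frac{\log\gamma+x_B}{I_B^*}+o(1)\quad\text{for every }B\in\mathcal P.$$

*(b) For every $C\in\mathcal C$,*
$$\sum_{B\in\mathcal P:\ C\text{ critical for }B}\exp(\kappa_{B\setminus C}-x_B)\le1.\tag{2}$$

*Without (N), we still have $\inf_{\mathcal A(T)\ge\gamma}J_B(T)=(\log\gamma)/I_B^*+O(1)$, and a single rule attains this for all $B\in\mathcal P$.*

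For identical sensors, write $\kappa_d$ for $\kappa_A$ with $|A|=d$.

**Corollary 2.** *For identical sensors satisfying (N), and $M<b\le K-M$,*
$$\inf_{\mathcal A(T)\ge\gamma}\ \max_{|B|=b}J_B(T)=\frac{\log\gamma+\log\binom{K-M}{b-M}+\kappa_{b-M}}{(b-M)I}+o(1).$$

This reduces the error in (1) from $o(\log\gamma)$ to $o(1)$. For $M=0$ and independent sensors, Theorem 1 also sharpens the $O(1)$ result of [4].

The earlier Byzantine rules cannot attain this precision. Call $T$ *restart-monotone* if
$$T(x_1,x_2,\dots)\le n+T(x_{n+1},x_{n+2},\dots)$$
for every $n$ and every sequence of reports. Restarting can only lower a local CUSUM statistic. Hence the $L$th alarm, the voting rule and Low-Sum-CUSUM of [1] are all restart-monotone.

**Theorem 3.** *Let the sensors be identical, and let $|B|=b>M\ge1$. Put $\mu=(b-M)I$ and $\varsigma^2=\operatorname{Var}_g(\log L_1^1)$. Let $e_{b,M}>0$ be the expected sum of the $b-M$ largest of $b$ independent standard normal variables. Any restart-monotone rules with $\mathcal A(T_\gamma)\ge\gamma$ satisfy*
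$$J_B(T_\gamma)\ge\frac{\log\gamma}{\mu}+\Big(\frac{\varsigma\,e_{b,M}}{\mu^{3/2}}-o(1)\Big)\sqrt{\log\gamma}.$$

For example, take $K=3$, $M=1$ and $b=2$. The optimal delay exceeds that of one trusted sensor by $(\log2)/I+o(1)$. For the three rules above, the excess is at least $(1-o(1))\,\varsigma\sqrt{\log\gamma/(\pi I^3)}$.

## 2. Preliminaries

The letter $H$ denotes finite constants that depend only on the model and on fixed design parameters. We use the following standard facts.

* A nonnegative supermartingale starting at $1$ ever reaches level $y$ with probability at most $1/y$ (Ville's inequality).
* Suppose the increments of a random walk have mean $\mu>0$ and square-integrable positive part. Then its first-passage time satisfies [7]
$$E\,N(a)\le a^+/\mu+H.\tag{3}$$
* If the increments have finite variance, then $N(a)/a\to1/\mu$ almost surely and in $L^2$. If they are also non-arithmetic, the overshoot $Z_{N(a)}-a$ converges in law, and its mean converges to a finite limit [8, Chapter 3].

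Ville's inequality for $e^{-Z_n}$ gives $P_g(\zeta_\infty\ge x)\le e^{-x}$. Applied to $e^{Z_n}$ after the first step, it gives
$$P_f\Big(\sup_{n\ge1}Z_n<0\Big)\ge E_f(1-L_1^A)^+>0.$$
Thus $\beta_A<\infty$ and $c_A>0$. We also put $r=\max_k\int\sqrt{f_kg_k}<1$.

Define the CUSUM statistic, its weights and its stopping time by
$$S_0^A=0,\qquad S_t^A=\max(S_{t-1}^A,1)L_t^A,\qquad w_t^A=(1-S_t^A)^+,$$
$$\sigma_A(h)=\inf\{t\ge1:S_t^A\ge e^h\}.$$
For $t\ge1$, induction gives
$$S_t=\max_{0\le j<t}L_{j+1}\cdots L_t=\sum_{j=0}^{t-1}w_jL_{j+1}\cdots L_t.\tag{4}$$
The second representation is the one used by Moustakides [9]. Under $P_g$ we have $\log S_n=Z_n+\zeta_n$.

**Lemma 4.** *Consider a null scenario in which the sensors in $A$ are honest. Let $R$ be a stopping time with finite mean. Sums over $t<R$ start at $t=0$.*

*(i) $E\sum_{t<R}\sqrt{S_t}\le\frac r{1-r}ER$.*

*(ii) For every $\varepsilon>0$ there is an $m$, independent of $R$ and of the scenario, such that*
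$$\Big|E\sum_{t<R}w_t-c_A\,ER\Big|\le\varepsilon\,ER+m.$$

*(iii) For $h>0$, $\ P(\sigma(h)\le R)\le E_g[1/S_{\sigma(h)}]\cdot E\sum_{t<R}w_t$.*

*Proof.* (i) By monotone convergence we may take $R$ bounded. Call the left side $\Sigma$. Since $S_0=0$ and $E[\sqrt{S_{t+1}}\mid\mathcal F_t]\le r(1+\sqrt{S_t})$,
$$\Sigma\le E\sum_{t<R}\sqrt{S_{t+1}}\le r(ER+\Sigma).$$

(ii) Let $\tilde S$ be the CUSUM computed from $L_{t+1},\dots,L_{t+m}$ alone, and let $\Pi$ be the product of these variables. Then $S_{t+m}=\max(\tilde S,S_t\Pi)$, so
$$0\le(1-\tilde S)^+-w_{t+m}\le\min(1,S_t\Pi)\le\sqrt{S_t\Pi}.$$
Hence $|E[w_{t+m}\mid\mathcal F_t]-E_fw_m|\le r^m\sqrt{S_t}$. The sums $\sum_{t<R}w_{t+m}$ and $\sum_{t<R}w_t$ differ by at most $m$. By (i), the left side of (ii) is therefore at most
$$m+\Big(|E_fw_m-c_A|+\frac{r^{m+1}}{1-r}\Big)ER.$$
Reversing time gives $E_fw_m=E_f(1-\max_{1\le n\le m}e^{Z_n})^+\to c_A$. Take $m$ large.

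(iii) Write $\sigma=\sigma(h)$. By (4),
$$\mathbf 1\{\sigma\le R\}\le\sum_{t\ge0}w_t\,\mathbf 1\{t<R\wedge\sigma\}\,\frac{L_{t+1}\cdots L_\sigma}{S_\sigma}\,\mathbf 1\{\sigma<\infty\}.$$
On $\{w_t>0,\ t<\sigma\}$ the CUSUM starts afresh at time $t$. On this event, the product of the last two factors has conditional mean $E_f[e^{Z_\sigma}/S_\sigma;\sigma<\infty]=E_g[1/S_\sigma]$ given $\mathcal F_t$. ∎

The next two lemmas are classical. We include proofs of the forms we need.

**Lemma 5.** *We have $E_g\sigma(h)\le h/I_A+H$ for $h>0$. Under (N), as $h\to\infty$,*
$$E_g\sigma(h)\le\frac{h+\rho_A-\beta_A}{I_A}+o(1),\qquad e^hE_g[1/S_{\sigma(h)}]\le\delta_A+o(1).$$

*Proof.* The first claim follows from $\sigma(h)\le N(h)$ and (3).

For the others, fix $m\ge1$ and put
$$\sigma'=\inf\{n\ge m:Z_n+\zeta_m\ge h\},\qquad \chi=Z_{\sigma'}+\zeta_m-h.$$
Conditioning on $\mathcal F_m$ gives $E_g\chi\to\rho_A$ and $E_ge^{-\chi}\to\delta_A$. Dominated convergence applies because (3) and Wald's identity give $E_g[\chi\mid\mathcal F_m]\le H+|Z_m|+\zeta_m$.

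Since $\sigma\le\sigma'$, Wald's identity yields $I_AE_g\sigma\le h+\rho_A-E_g\zeta_m+o(1)$. On $\{\zeta_m=\zeta_\infty,\ \sigma\ge m\}$ we have $e^h/S_\sigma=e^{-\chi}$. Also $e^h/S_\sigma\le1$ and $P_g(\sigma<m)\to0$. Hence
$$e^hE_g[1/S_\sigma]\le\delta_A+P_g(\zeta_m\ne\zeta_\infty)+o(1).$$
Let $m\to\infty$. ∎

**Lemma 6** (cf. [10, 11]). *Let $v(y)=\inf_\tau E_g[\tau+ye^{-Z_\tau}]$, where the infimum is over finite stopping times $\tau\ge0$. Under (N),*
$$\liminf_{y\to\infty}\,[I_Av(y)-\log y]\ge1+\rho_A+\log(I_A\delta_A).$$

*Proof.* The function $v$ is concave, with $v(y)\le y$ and equality for $y\le1$. Taking $\tau=N(\log y)$ gives $v(y)=O(\log y)$. Hence $\{y:v(y)=y\}=[0,y_*]$ for some $y_*\in[1,\infty)$.

Put $a=\log(y/y_*)$. The Bellman equation $v(y)=\min\{y,\,1+E_gv(ye^{-Z_1})\}$ shows that $n+v(ye^{-Z_n})$, stopped at $N(a)$, is a nonnegative martingale. By Fatou's lemma and Wald's identity,
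$$I_Av(y)\ge I_AE_g[N(a)+ye^{-Z_{N(a)}}]=\log y+\rho_A-\log y_*+I_A\delta_Ay_*+o(1).$$
Finally, $I_A\delta_Ay_*\ge1+\log(I_A\delta_Ay_*)$. ∎

## 3. An optimal rule

A rule that guards against every corrupt set at once waits for the slowest of several random walks. When their drifts are equal, this costs order $\sqrt{\log\gamma}$. We avoid that cost with a knockout tournament among the candidates for the corrupt set.

While two candidates remain, the average of their likelihood ratios grows strictly faster than we need. The adversary can inflate this average. We will show, however, that it can do so only $O(\log\gamma)$ times in $\gamma$ steps before a candidate is eliminated, so a short confirmation test makes the average safe to use. Once a single candidate remains, we run ordinary CUSUMs on its complement.

### 3.1 Design constants

For $\Lambda\ge1$, $\epsilon\in(0,1)$, $B\in\mathcal P$ and distinct $C,C'\in\mathcal C$, put
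$$Y_t^{B,C}=\min(L_t^{B\setminus C},\Lambda),\qquad \mu_{B,C,C'}=E_g\log\frac{Y_1^{B,C}+Y_1^{B,C'}}{2(1+2\epsilon)}.$$

**Lemma 7.** *There are $\Lambda$, $\epsilon$ and $\eta>0$ such that, for all such $B,C,C'$,*
$$\mu_{B,C,C'}>0\quad\text{and}\quad\frac1{\mu_{B,C,C'}}+\eta\sum_{k=1}^K\frac1{I_k}<\frac1{I_B^*}.\tag{5}$$

*Proof.* The arithmetic–geometric mean inequality gives
$$E_g\log\frac{L_1^{B\setminus C}+L_1^{B\setminus C'}}2\ \ge\ \frac{I_{B\setminus C}+I_{B\setminus C'}}2\ \ge\ I_B^*.$$
The second inequality is strict unless both sets are critical. In that case both lie in $B$, so $\log L_1^{B\setminus C}-\log L_1^{B\setminus C'}$ has variance $\sum_{k\in C\triangle C'}\operatorname{Var}_g(\log L_1^k)>0$. The first inequality is then strict.

By monotone convergence, $\mu_{B,C,C'}>I_B^*$ for all of the finitely many triples once $\Lambda$ is large and $\epsilon$ is small. Then take $\eta$ small. ∎

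Fix these constants. They do not depend on $\gamma$.

### 3.2 Definition of the rule

Let $\gamma\ge e$. All statistics below are defined for all times, whether or not the rule has stopped.

**Duels.** A duel between $C$ and $C'$ that starts at time $s$ keeps a *stake* for each $B\in\mathcal P$:
$$a_{s+1}^B=1,\qquad a_{t+1}^B=\min\Big\{\gamma,\ 1+a_t^B\,\frac{Y_t^{B,C}+Y_t^{B,C'}}{2(1+2\epsilon)}\Big\}\quad(t>s).$$
This is a capped Shiryaev–Roberts recursion. The duel also keeps the *scores*
$$G_t^{B,D}=\sum_{u=s+1}^ta_u^B\,(Y_u^{B,D}-1-\epsilon),\qquad D\in\{C,C'\}.$$
It ends at the first $t$ at which $G_t^{B,D}\ge\gamma\log\gamma$ for some $B$ and $D$. One such $D$ is then eliminated.

**Tournament.** Initially every member of $\mathcal C$ is a candidate. At time $0$, and whenever a duel ends, start a duel between two remaining candidates if there are at least two. Make all choices by a fixed ordering. Let $t_*\le\infty$ be the time at which a single candidate $\hat C$ remains. For $M=0$ we have $t_*=0$ and $\hat C=\emptyset$.

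**Flags.** Time $t$ is *flagged* if either

* a duel ends at $t$, or
* a duel started before $t$ has not ended by $t$, and $a_{t+1}^B=\gamma$ for some $B$.

**Confirmation.** For each sensor, put
$$V_0^k=0,\qquad V_t^k=\big(V_{t-1}^k+\mathbf 1\{t-1\text{ is flagged}\}\big)L_t^k.$$
Let $T^{(1)}$ be the first time by which $M+1$ of the processes $V^k$ have reached $\gamma^\eta$.

**Final stage.** Given positive thresholds $h_{B,C}$, put
$$T^{(2)}=\inf\{t\ge t_*:\ S_t^{B\setminus\hat C}\ge\exp(h_{B,\hat C})\text{ for some }B\in\mathcal P\}.$$

The rule is $T=T^{(1)}\wedge T^{(2)}$.

Assume (N) and (2). For large $\gamma$ we use the thresholds
$$h_{B,C}=I_{B\setminus C}\,d_B-\rho_{B\setminus C}+\beta_{B\setminus C},\qquad\text{where } d_B=\frac{\log\gamma+x_B}{I_B^*}.\tag{6}$$

### 3.3 Delay

Fix a scenario with affected set $B\in\mathcal P$ and $\nu<\infty$, and condition on $\mathcal F_\nu$. The bounds below use only the future reports of the sensors in $B$. They therefore hold for every history and every adversary.

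*Case $t_*\le\nu$.* The set $\hat C$ is already determined, and all sensors in $B\setminus\hat C$ are honest and affected. Their CUSUM dominates the CUSUM restarted at $\nu$. By Lemma 5 and (6), the conditional delay is at most
$$\max_{C\in\mathcal C}E_g\,\sigma_{B\setminus C}(h_{B,C})\le d_B+o(1).$$

*Case $t_*>\nu$.* A duel between some $C$ and $C'$ is running, and $a_{\nu+1}^B\ge1$. Let $u$ be the first flagged time after $\nu$. For $\nu<t<u$, the same duel continues and the cap is not reached. Hence
$$\gamma>a_{t+1}^B\ge\prod_{j=\nu+1}^t\frac{Y_j^{B,C}+Y_j^{B,C'}}{2(1+2\epsilon)}.$$
By (3), $u-\nu$ has conditional mean at most $(\log\gamma)/\mu_{B,C,C'}+H$.

For $k\in B$ and $t>u$ we have $V_t^k\ge L_{u+1}^k\cdots L_t^k$. So $V^k$ reaches $\gamma^\eta$ within further mean time $\eta(\log\gamma)/I_k+H$. Since $|B|>M$, the conditional delay is at most
$$\Big(\frac1{\mu_{B,C,C'}}+\eta\sum_{k\in B}\frac1{I_k}\Big)\log\gamma+H.$$
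By (5), this is less than $d_B$ for large $\gamma$.

Together the two cases give
$$J_B(T)\le d_B+o(1).\tag{7}$$

### 3.4 False alarms

Fix a null scenario. Enlarging its corrupt set if necessary, assume that this set is $C\in\mathcal C$. All estimates below are uniform over the scenario.

**Step 1: the true corrupt set is rarely eliminated.** The variable $Y_t^{B,C}-1-\epsilon$ depends only on honest sensors. It is bounded, is independent of $\mathcal F_{t-1}$, and has mean at most $-\epsilon$. So there is a $\theta>0$ such that its moment generating function is at most $1$ on $[0,\theta]$, for all $B$ and $C$.

The stake $a_t^B\le\gamma$ is $\mathcal F_{t-1}$-measurable. Hence, during any duel involving $C$, the process $\exp(\theta G_t^{B,C}/\gamma)$ is a nonnegative supermartingale starting at $1$. There are fewer than $|\mathcal C|$ duels, so Ville's inequality gives
$$P(C\text{ is ever eliminated})\le|\mathcal C|\,|\mathcal P|\,\gamma^{-\theta}.\tag{8}$$

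**Step 2: there are few flags, on every sample path.** Let $F_n$ be the number of flagged times strictly before $n$. Consider a duel between $D$ and $D'$ that started at $s$ and has not ended by time $t$, where $s<t<n$. Fix $B$ and put $\Sigma=\sum_{u=s+1}^{t+1}a_u^B$. Both scores at time $t$ are below $\gamma\log\gamma$. The stake recursion therefore gives
$$\Sigma\le n+\sum_{u=s+1}^ta_u^B\,\frac{Y_u^{B,D}+Y_u^{B,D'}}{2(1+2\epsilon)}\le n+\frac{(1+\epsilon)\Sigma+\gamma\log\gamma}{1+2\epsilon}.$$
Thus $\epsilon\Sigma\le3n+\gamma\log\gamma$. Each flag caused by this stake up to time $t$ contributes $\gamma$ to $\Sigma$. Sum over $B$ and over the duels, and add one flag for the end of each duel. This gives
$$F_n\le H\,(n/\gamma+\log\gamma).\tag{9}$$

**Step 3: false confirmation is rare.** Let $R$ be a stopping time with finite mean. For honest $k$, the process $V_t^k-F_t$ is a martingale. Optional stopping at bounded times, followed by monotone convergence, gives
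$$\gamma^\eta\,P\Big(\max_{t\le R}V_t^k\ge\gamma^\eta\Big)\le E F_R.$$
Any $M+1$ sensors include an honest one. By (9),
$$P(T^{(1)}\le R)\le H\gamma^{-\eta}(ER/\gamma+\log\gamma).\tag{10}$$

**Step 4: conclusion.** If $C$ is never eliminated and $T^{(2)}\le R$, then $\hat C=C$, and $\sigma_{B\setminus C}(h_{B,C})\le R$ for some $B$. With (8) and (10), we get
$$P(T\le R)\le H\gamma^{-\theta}+H\gamma^{-\eta}\Big(\frac{ER}\gamma+\log\gamma\Big)+\sum_{B\in\mathcal P}P\big(\sigma_{B\setminus C}(h_{B,C})\le R\big).\tag{11}$$

Write $A=B\setminus C$. By (6),
$$\gamma\,c_A\delta_Ae^{-h_{B,C}}=\gamma\,e^{\kappa_A-I_Ad_B}.$$
This equals $e^{\kappa_A-x_B}$ if $C$ is critical for $B$, and tends to $0$ otherwise. By (2), its sum over $B$ is at most $1+o(1)$.

Suppose that $ET\le\gamma$, and take $R=T$. Lemmas 4(ii), 4(iii) and 5 bound the $B$th summand in (11) by
$$(\delta_A+o(1))\,e^{-h_{B,C}}\,(c_AET+o(\gamma)).$$
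So (11) gives $1\le ET/\gamma+o(1)$. We conclude that $\mathcal A(T)\ge(1-o(1))\gamma$.

To meet the constraint exactly, write $T[\gamma]$ for the rule just built, and put
$$\phi(\gamma)=\inf_{\gamma'\ge\gamma}\min\{1,\mathcal A(T[\gamma'])/\gamma'\}.$$
Then $\phi(\gamma)\to1$, and $T_\gamma=T[\gamma/\phi(\gamma)]$ satisfies $\mathcal A(T_\gamma)\ge\gamma$. The bound (7) changes by $o(1)$. This proves (b)⇒(a).

**Without (N).** Use $d_B=\log(|\mathcal P|\gamma)/I_B^*$ and $h_{B,C}=I_{B\setminus C}\,d_B$. Section 3.3 then gives $J_B\le d_B+O(1)$. Since $w_t\le1$ and $h_{B,C}\ge\log(|\mathcal P|\gamma)$, Lemma 4(iii) bounds the sum in (11) by $ER/\gamma$. The rest is unchanged. This proves the upper bound in the last sentence of Theorem 1.

## 4. The converse

**Proposition 8.** *Let $\mathcal A(T_\gamma)\ge\gamma$ and $C\in\mathcal C$. For every $B\in\mathcal P$ containing $C$,*
$$I_{B\setminus C}\,J_B(T_\gamma)\ge\log\gamma-O(1).\tag{12}$$
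*Under (N),*
$$\limsup_{\gamma\to\infty}\sum_{B\in\mathcal P,\ B\supset C}\gamma\exp\big(\kappa_{B\setminus C}-I_{B\setminus C}J_B(T_\gamma)\big)\le1.\tag{13}$$

This completes Theorem 1. Keeping in (13) only the sets $B$ for which $C$ is critical gives (a)⇒(b), and (12) gives the remaining lower bound.

Corollary 2 also follows, because each $C$ lies in exactly $\binom{K-M}{b-M}$ sets of size $b$. Use (13) for the lower bound, and take $x_B=\kappa_{b-M}+\log\binom{K-M}{b-M}$ for the upper bound.

*Proof.* **Step 1: reduction.** As in the reverse attack of [2], let the sensors in $C$ send post-change data. The law $P=P^C$ is a null scenario, so $ET_\gamma\ge\gamma$. Choose a deterministic $n$ such that $T=T_\gamma\wedge n$ satisfies $\gamma-1\le ET\le\gamma$. Truncation does not increase any delay.

Let $\mathcal Q=\{B\setminus C:B\in\mathcal P,\ B\supset C\}$. For $A\in\mathcal Q$ define
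$$\Omega_A=\{S_T^A>S_T^{A'}\text{ for all }A'\in\mathcal Q\setminus\{A\}\},\qquad p_A=P(\Omega_A).$$
These events are disjoint, so $\sum_Ap_A\le1$. Every sequence $\gamma\to\infty$ has a subsequence along which each $p_A$ converges to some $\bar p_A$. For (13), it suffices to prove along such a subsequence that
$$\liminf\,[I_AJ-\log\gamma]\ge\kappa_A-\log p\quad\text{for every }p>\bar p_A,\tag{14}$$
where $B=A\cup C$ and $J=J_B(T_\gamma)$. Fix $A$ from now on.

Let $P_\nu$ be the law that follows $P^C$ through time $\nu$ and $P^B$ afterwards. Compare it with the admissible scenario that follows $P_f$ through time $\nu$ and $P^B$ afterwards. The two have the same conditional law of the future, and $P^C\ll P_f$ on $\mathcal F_\nu$. Therefore
$$E_\nu[(T-\nu)^+\mid\mathcal F_\nu]\le J\quad P_\nu\text{-almost surely}.\tag{15}$$

**Step 2: a random change time.** Put $q=E\sum_{t<T}w_t^A$. Lemma 4(ii) gives $q\sim c_A\gamma$. Define a probability law on pairs (change time, path) by
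$$Q(\{\nu\}\times d\omega)=q^{-1}\,w_\nu^A\,\mathbf 1\{T>\nu\}\,P_\nu(d\omega).$$
Under $Q$, the reports after $\nu$ have law $P^B$ and are independent of $(\nu,X_1,\dots,X_\nu)$. In the rest of this proof, $Z_n$ and $\zeta_n$ are computed from these post-change reports of the sensors in $A$.

The time $\tau=T-\nu\ge1$ is a stopping time for the filtration $\mathcal H_n=\sigma(\nu,X_1,\dots,X_{\nu+n})$. By (15), and because $S_\nu^A<1$ under $Q$,
$$E_Q\tau\le J,\qquad \log S_{\nu+n}^A=Z_n+\zeta_n\quad(n\ge1).\tag{16}$$

For $t>\nu$, the density of $P_\nu$ with respect to $P$ on $\mathcal F_t$ is $L_{\nu+1}^A\cdots L_t^A$. Summing over $\nu$ and using (4), we get $E_Q\Phi=q^{-1}E[S_T^A\Phi]$ for every nonnegative $\mathcal F_T$-measurable $\Phi$. In particular,
$$E_Q[1/S_T^A]\le1/q,\qquad E_Q[1/S_T^A;\Omega_A]\le p_A/q.\tag{17}$$
Jensen's inequality and Wald's identity now give
$$\log q\le E_Q\log S_T^A\le I_AJ+\beta_A.$$
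This proves (12). Assume (N) from here on.

**Step 3: $Q(\Omega_A)\to1$.** For fixed $m$, (16) and (17) give
$$Q(\tau\le m)\le\sqrt\gamma/q+P_g\Big(\max_{n\le m}S_n^A>\sqrt\gamma\Big)\to0.$$
So $\tau\to\infty$ in $Q$-probability.

Let $A'\in\mathcal Q\setminus\{A\}$. Let $\tilde S_n$ be the CUSUM of $A'$ computed from the first $n$ post-change reports, and put $\Theta_n=\tilde S_ne^{-Z_n}$. Then
$$S_T^{A'}/S_T^A\le\max(1,S_\nu^{A'})\,\Theta_\tau.\tag{18}$$
The first factor is tight, since Lemma 4(i) gives
$$E_Q\sqrt{S_\nu^{A'}}\le q^{-1}E\sum_{t<T}\sqrt{S_t^{A'}}=O(1).$$

For the second factor, note that $A'\setminus A$ is disjoint from $B$. Hence
$$E^B\sqrt{1/L_1^A}\le r,\qquad E^B\sqrt{L_1^{A'}/L_1^A}=\prod_{k\in A\triangle A'}\int\sqrt{f_kg_k}\le r.$$
Bounding the maximum in (4) by a sum, after taking square roots, gives $E_Q\sqrt{\Theta_n}\le nr^n$. Therefore
$$E_Q\sup_{n\ge m}\sqrt{\Theta_n}\le\sum_{n\ge m}nr^n.$$
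Since $\tau\to\infty$ in probability, $\Theta_\tau\to0$ in probability. By (18), $Q(\Omega_A)\to1$.

**Step 4: repairing the stopping time.** The second bound in (17) controls $1/S_T^A$ only on $\Omega_A$. To apply Lemma 6, we continue sampling outside a good event and show that this costs little.

Fix $m\ge1$, and put
$$\Gamma=\Omega_A\cap\{\tau\ge m,\ \zeta_\tau=\zeta_m\}\in\mathcal H_\tau,\qquad \varepsilon_m=P_g(\zeta_m\ne\zeta_\infty).$$
Step 3 gives $\limsup Q(\Gamma^c)\le\varepsilon_m$. Also $\varepsilon_m\to0$ as $m\to\infty$. With $\tau_1=\max(\tau,m)$, define the stopping time
$$\tau'=\begin{cases}\tau&\text{on }\Gamma,\\ \inf\{n\ge\tau_1:Z_n\ge\log\gamma\}&\text{on }\Gamma^c.\end{cases}$$
By (16),
$$(\log\gamma-Z_{\tau_1})^+\le\log^+(\gamma/S_T^A)+\zeta_\infty+\sup_{n\ge\tau}(Z_\tau-Z_n).$$
Each term on the right has second moment bounded independently of $m$ and of large $\gamma$. For the first, use $(\log^+y)^2\le y$ and (17). The last two both have the $P_g$-law of $\zeta_\infty$, by the strong Markov property.

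Apply (3) at time $\tau_1$, and then the Cauchy–Schwarz inequality. With $H$ independent of $m$, this gives
$$E_Q\tau'\le J+m\,Q(\tau<m)+H\sqrt{Q(\Gamma^c)}\le J+H\sqrt{\varepsilon_m}+o(1).\tag{19}$$
Moreover, $e^{-Z_{\tau'}-\zeta_m}$ equals $1/S_T^A$ on $\Gamma$ and is at most $1/\gamma$ on $\Gamma^c$. By (17),
$$\gamma\,E_Q\,e^{-Z_{\tau'}-\zeta_m}\le\bar p_A/c_A+\varepsilon_m+o(1).\tag{20}$$

**Step 5: optimal stopping.** Fix $\alpha>0$. Since $\tau'\ge m$, conditioning on $\mathcal H_m$ gives
$$E_Q[\tau'+\alpha\gamma e^{-Z_{\tau'}-\zeta_m}]\ge m+E_g\,v(\alpha\gamma e^{-Z_m-\zeta_m}).$$
The function $I_Av(y)-\log y$ is bounded below on $(0,\infty)$, by Lemma 6 and $v\ge0$. Fatou's lemma, Lemma 6 and $E_gZ_m=mI_A$ therefore give
$$I_A\,E_Q[\tau'+\alpha\gamma e^{-Z_{\tau'}-\zeta_m}]\ge\log\gamma+1+\rho_A+\log(\alpha I_A\delta_A)-E_g\zeta_m-o(1).$$
Insert (19) and (20). Let $\gamma\to\infty$, and then $m\to\infty$. We obtain
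$$\liminf\,[I_AJ-\log\gamma]\ge1+\rho_A-\beta_A+\log(\alpha I_A\delta_A)-\alpha I_A\bar p_A/c_A.$$
The choice $\alpha=c_A/(I_Ap)$ gives (14). ∎

## 5. Proof of Theorem 3

Write $T=T_\gamma$. Let $C$ range over the $M$-subsets of $B$.

Split time into blocks of length $n$. By restart-monotonicity, $T>jn$ implies that none of the copies of $T$ restarted on the first $j$ blocks stops within its block. Under the null scenario $P^C$ these events are independent, so $E^CT\le n/P^C(T\le n)$. Hence
$$P^C(T\le n)\le n/\gamma\quad\text{for all }n.\tag{21}$$

Put $h=\log\gamma$, $n=\lceil h^3\rceil$ and $a=h-5\log h$. Let $Z^{B\setminus C}$ be the log-likelihood walk of $B\setminus C$, and let $N_C$ be its first-passage time to level $a$. Put $N^*=\max_CN_C$. A change of measure and (21) give
$$P^B(T\le n,\ Z_T^{B\setminus C}<a)\le e^aP^C(T\le n)=O(h^{-2}).$$
We have $E^B[(N^*)^2]=O(h^2)$, so $P^B(N^*>n)=O(h^{-4})$. A union bound over $C$ gives $P^B(T<N^*)=O(h^{-2})$. By the Cauchy–Schwarz inequality,
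$$J_B(T)\ge E^BT\ge E^BN^*-E^B[N^*;T<N^*]\ge E^BN^*-O(1).\tag{22}$$

It remains to estimate $E^BN^*$. We use Anscombe's argument, as is standard in multihypothesis testing [12]. Let $n_0=\lfloor a/\mu\rfloor$. The overshoot at $N_C$ is bounded in probability, and $N_C/n_0\to1$. Kolmogorov's maximal inequality therefore gives
$$a-\mu N_C=Z_{N_C}^{B\setminus C}-\mu N_C+O_P(1)=Z_{n_0}^{B\setminus C}-\mu n_0+o_P(\sqrt h).$$
By the central limit theorem, jointly in $C$,
$$\frac{N_C-a/\mu}{\sqrt h}\ \Rightarrow\ \frac{\varsigma}{\mu^{3/2}}\sum_{k\in B\setminus C}\xi_k,$$
where the $\xi_k$ are independent standard normal variables.

Fix one $C_0$. Fatou's lemma applies to the nonnegative variables $(N^*-N_{C_0})/\sqrt h$ and gives
$$\liminf\frac{E^B[N^*-N_{C_0}]}{\sqrt h}\ge\frac{\varsigma\,e_{b,M}}{\mu^{3/2}}.$$
Wald's identity gives $E^BN_{C_0}\ge a/\mu=h/\mu-O(\log h)$. Together with (22), this proves the theorem. ∎

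## 6. Scope

The results are asymptotic, with $K$ and the densities fixed. The new rule is recursive, but it uses the full likelihood ratios, and its number of recursions can be exponential in $K$. No advantage is claimed at moderate $\gamma$. As in [1, 2], the corrupt set does not change over time, and the tournament relies on this.

The rule also controls early false alarms. Taking $R=n$ in (11) shows that, for some $\eta'>0$,
$$P(T\le n)\le H\,(n/\gamma+\gamma^{-\eta'})$$
for all $n$ and all null scenarios. For identical sensors and $M\ge1$, some term beyond $Hn/\gamma$ is unavoidable for an optimal rule. Indeed, Section 5 uses restart-monotonicity only through (21), and the proof is unchanged if the right side of (21) is multiplied by a constant.

## References

1. G. Fellouris, E. Bayraktar and L. Lai. Efficient Byzantine sequential change detection. *IEEE Trans. Inform. Theory* 64 (2018). arXiv:1609.02661.
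2. Y.-C. Huang, Y.-J. Huang and S.-C. Lin. Asymptotic optimality in Byzantine distributed quickest change detection. *IEEE Trans. Inform. Theory* 67 (2021). arXiv:1909.02686.
3. E. Bayraktar and L. Lai. Byzantine fault tolerant distributed quickest change detection. *SIAM J. Control Optim.* 53 (2015), 575–591.
4. G. Fellouris and G. Sokolov. Second-order asymptotic optimality in multisensor sequential change detection. *IEEE Trans. Inform. Theory* 62 (2016). arXiv:1410.3815.
5. S. Banerjee and G. Fellouris. Decentralized sequential change detection with ordered CUSUMs. *Proc. IEEE ISIT* (2016).
6. G. Fellouris and A. G. Tartakovsky. Nearly minimax one-sided mixture-based sequential tests. *Sequential Anal.* 31 (2012). arXiv:1110.0902.
7. G. Lorden. On excess over the boundary. *Ann. Math. Statist.* 41 (1970), 520–527.
8. A. Gut. *Stopped Random Walks*, 2nd ed. Springer, 2009.
9. G. V. Moustakides. Optimal stopping times for detecting changes in distributions. *Ann. Statist.* 14 (1986), 1379–1387.
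10. Y. S. Chow, H. Robbins and D. Siegmund. *Great Expectations: The Theory of Optimal Stopping*. Houghton Mifflin, 1971, pp. 107–108.
11. G. Lorden. Nearly-optimal sequential tests for finitely many parameter values. *Ann. Statist.* 5 (1977), 1–21.
12. V. P. Dragalin, A. G. Tartakovsky and V. V. Veeravalli. Multihypothesis sequential probability ratio tests, Part II. *IEEE Trans. Inform. Theory* 46 (2000), 1366–1383.
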